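\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\renewcommand{\k}{\boldsymbol{k}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\begin{document}

\title[The $p$-adic Analytic Nullstellensatz]{The $p$-adic Analytic Nullstellensatz\\ and Hensel's Lemma}
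\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of the Nullstellens\"atze of Aschenbrenner and Srhir for convergent and formal power series over $\Q_p$, and of their $p$-adic analytic version of Hilbert's 17th Problem. Quantifier elimination is replaced by an induction on degrees which uses only Taylor's formula and Hensel's Lemma.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A Nullstellensatz for a ring of power series describes algebraically the series that vanish on the zero set of an ideal. Over the complex numbers these form the radical of the ideal (R\"uckert~\cite{Rueckert}), and over the reals its real radical (Risler~\cite{Risler}). Over $\Q_p$, the polynomial case goes back to Kochen~\cite{Kochen} and Jarden--Roquette~\cite{JR}, and the case of power series was settled by Aschenbrenner and Srhir~\cite{AS}.

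The proof in \cite{AS} rests on quantifier elimination for $p$-adically closed fields with a second, coarser valuation, which is derived there from the theorems of Ax--Kochen--Er\v{s}ov and Macintyre. We show that a one-page induction can take the place of this theory.

\subsection*{Power series over $\Q_p$}
Put $\wp(y):=y^p-y$. The Kochen operator, and the Kochen ring of a formally $p$-adic field $F$, are
$$\gamma(y):=\frac1p\cdot\frac{\wp(y)}{\wp(y)^2-1},\qquad
\Lambda_F:=\left\{\frac{r}{1-ps}:\ r,s\in\Z[\gamma(F)]\right\}.$$
Let $X=(X_1,\dots,X_m)$. In the following three theorems from \cite{AS}, $A$ is the ring $\Q_p\{X\}$ of convergent power series or the ring $\Q_p[[X]]$ of formal ones, $F=\Frac(A)$, and $\Lambda_FA$ is the ring generated by $\Lambda_F$ and $A$.

\begin{theoremA}
Let $f,g_1,\dots,g_n\in A=\Q_p\{X\}$. If $f$ vanishes at all common zeros of $g_1,\dots,g_n$ in some neighborhood of $0$ in $\Q_p^m$, then a power of $f$ lies in the ideal of $\Lambda_FA$ generated by $g_1,\dots,g_n$.
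\end{theoremA}

\begin{theoremB}
Let $f,g\in A=\Q_p\{X\}$. The inequality $\abs{f(a)}_p\leq\abs{g(a)}_p$ holds on some neighborhood of $0$ in $\Q_p^m$ exactly when $f\in g\Lambda_F$.
\end{theoremB}

\begin{theoremC}
Let $f,g_1,\dots,g_n\in A=\Q_p[[X]]$. If $f$ vanishes at all common zeros of $g_1,\dots,g_n$ in $(t\Q_p[[t]])^m$, then a power of $f$ lies in the ideal of $\Lambda_FA$ generated by $g_1,\dots,g_n$.
\end{theoremC}

\noindent
Theorems~A and~C are instances of a Nullstellensatz for arbitrary Weierstrass systems over weakly $p$-euclidean fields \cite[Theorem~6.24]{AS}. We prove it in this generality as Theorem~\ref{thm:NSS}. The variants for restricted power series in \cite[\S7]{AS} are not treated here.

\subsection*{The method}
If the algebraic conclusion of one of these theorems fails, we obtain a local morphism $\sigma$ from $A$ to a henselian valuation ring with residue field $\Q_p$. We have to trade $\sigma$ for an arc with the same effect on finitely many series. We first decide what the leading terms along the arc should be, which is linear algebra in the value group. We then construct the arc one coordinate at a time. By Weierstrass Preparation, each step concerns the values of finitely many polynomials at one element $x$. Among the zeros of these polynomials and their derivatives, take one closest to $x$. The Taylor expansions around it have no cancellation at $x$, and it has smaller degree than $x$ over the earlier coordinates. So we can use induction on this degree.

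For Theorems~A and~C we quote only basic facts on power series and valuations; for Theorem~B also the classical description of $\Lambda_F$ as an intersection of valuation rings. No model theory, $p$-adic closures, Puiseux series, or theory of $p$-adic ideals is needed for them. For coefficient fields other than $\Q_p$, Theorem~\ref{thm:NSS} has one more input: Macintyre's theorem is used once, to solve polynomial equations in the residue field.

\subsection*{Organization of the paper}
Section~\ref{sec:lead} deals with leading terms, and Section~\ref{sec:one} contains the induction on degrees. We pass to power series in Section~\ref{sec:ps}. The prime $p$ enters only in Section~\ref{sec:padic}, where the theorems are deduced.

\subsection*{Related work}
The induction on the number of variables in Section~\ref{sec:ps} is that of \cite{AS}, and goes back to Weispfenning~\cite{Weispfenning}. The use of squares in Lemma~\ref{lem:coarsen} also comes from~\cite{AS}. Expanding around zeros of derivatives, with an induction on degrees, is an idea of Cohen~\cite{Cohen}. Lemma~\ref{lem:closest} is a special case of an observation of Flenner~\cite[\S3.1]{Flenner}, who uses it to eliminate quantifiers relative to leading terms. Our point is that a single element $x$ can be handled directly, with no partition of the field and no formulas, and that this suffices. An analogue of Corollary~\ref{cor:spec} for function fields was obtained by Kuhlmann and Prestel~\cite{KP} from the Ax--Kochen--Er\v{s}ov Theorem. For recent polynomial Nullstellens\"atze in terms of rational places see~\cite{CU}.

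\subsection*{Notational conventions}
A valued field $K$ has valuation $v$, valuation ring $\cO=\cO_K$, maximal ideal $\fm=\fm_K$, and residue field $\res K$; a bar denotes residues. For $y,z\in K$ we write
$$y\preceq z\ \text{ if } y\in z\cO,\qquad y\prec z\ \text{ if } z\neq0 \text{ and } y\in z\fm,\qquad y\sim z\ \text{ if } y\in z(1+\fm).$$
Thus $\sim$ is an equivalence relation compatible with products, and $y\sim0$ means $y=0$. We use freely Chevalley's extension theorem and the fact that the henselization of a valued field has the same residue field~\cite{EP}.

\section{Leading Terms}\label{sec:lead}

\noindent
{\it In Sections~\ref{sec:lead}--\ref{sec:ps}, $\k$ is a field of characteristic zero, and $\Omega$, $K$ are henselian valued fields whose valuation rings contain $\k$. We assume that $\fm_K\neq\{0\}$ and that}
\begin{itemize}
\item[(R)] {\it each finitely generated $\k$-subalgebra of $\res\Omega$ has a $\k$-algebra morphism to~$\cO_K$.}
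\end{itemize}
In the proofs of Theorems~A--C we shall have $\res\Omega=\k$, so that (R) is trivial.

A {\em cancellation}\/ in a valued field is a tuple $(e;y_1,\dots,y_n)$ of its elements with
$$e\neq0,\qquad y_1,\dots,y_n\preceq e,\qquad y_1+\dots+y_n\prec e.$$
It remains a cancellation if its entries are replaced by $\sim$-equivalent ones.

We let $\lambda$ range over the multiplicative maps $G\cup\{0\}\to K$ which are the identity on $\k$, where $G$ is any subgroup of $\Omega^\times$ containing $\k^\times$. Such a map {\em preserves}\/ a cancellation in $\Omega$ if it is defined on the entries and their images form a cancellation in $K$. A statement holds {\em for all sufficiently good}\/ $\lambda$ if there is a finite set of cancellations in $\Omega$ such that it holds for every $\lambda$ preserving them. Finitely many such statements hold simultaneously for all sufficiently good $\lambda$. They are never vacuous:

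\begin{lemma}\label{lem:exist}
Every finite set of cancellations in $\Omega$ is preserved by some $\lambda$.
\end{lemma}
\begin{proof}
Let $G$ be generated by $\k^\times$ and the non-zero entries, and put $G_0:=G\cap\cO_\Omega^\times$. The group $vG$ is finitely generated and torsion-free, hence free. So $G=G_0\times M$, where $v$ maps $M$ isomorphically onto $vG$. The group $G_0/\k^\times$ is finitely generated, so (R) gives a $\k$-algebra morphism $\pi\colon\k[\overline{G_0}]\to\cO_K$.

Consider the finitely many quotients $y_i/e$ arising from the given cancellations. The values of those in $\fm_\Omega\setminus\{0\}$ are positive, so no rational convex combination of these values is $0$. Hence some group morphism $\ell\colon vG\to\Z$ is positive on all of them. Take $t\in\fm_K\setminus\{0\}$ and set
$$\lambda(u\mu):=\pi(\overline u)\,t^{\ell(v\mu)}\quad(u\in G_0,\ \mu\in M),\qquad\lambda(0):=0.$$
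For each given cancellation, $\lambda$ sends the $y_i/e$ that lie in $\fm_\Omega$ into $\fm_K$. The remaining $y_i/e$ lie in $G_0$ and their residues have sum $0$, so their images lie in $\cO_K$ and have sum $0$.
\end{proof}

\begin{lemma}\label{lem:good}
Let $y,z,y_0,\dots,y_n\in\Omega$. All sufficiently good $\lambda$ are defined on these elements and have the following properties:
\begin{enumerate}
\item if $y\prec z$ then $\lambda y\prec\lambda z$, and if $y\sim z$ then $\lambda y\sim\lambda z$;
\item if $y=\sum_i y_i$ with all $y_i\preceq y$, then $\sum_i z_i\sim\lambda y$ for all $z_i\in K$ with $z_i\sim\lambda y_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
To put $e\neq0$ into the domain, preserve $(e;0)$. For (1) preserve $(z;y)$ and $(z;y,-z)$, respectively, and for (2) preserve $(y;y_0,\dots,y_n,-y)$. The cases $z=0$ in (1) and $y=0$ in (2) are trivial.
\end{proof}

\section{Adjoining One Element}\label{sec:one}

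\noindent
For a polynomial $f(T)$ over a $\k$-algebra put $f_{i}:=f^{(i)}/i!$. Taylor's formula then reads $f(c+\rho)=\sum_i f_i(c)\rho^i$.

\begin{lemma}\label{lem:closest}
Let $f\in\Omega[T]$ and $x,c\in\Omega$, with $\rho:=x-c\neq0$. Suppose no non-zero polynomial among $f,f',f'',\dots$ has a zero $z\in\Omega$ with $x-z\prec\rho$. Then $f_i(c)\rho^i\preceq f(x)$ for all $i$.
\end{lemma}
\begin{proof}
Assume $f\neq0$, and let $e$ be a $\preceq$-largest term $f_i(c)\rho^i$. Then $P(T):=f(c+\rho T)/e$ lies in $\cO_\Omega[T]$, and $\overline P\neq0$. If $f(x)\prec e$, then $1$ is a zero of $\overline P$, of multiplicity $j+1$, say. As $\res\Omega$ has characteristic zero, $1$ is a simple zero of $\overline P{}^{(j)}$. Hensel's Lemma gives a zero $u\sim1$ of $P^{(j)}$. Then $z:=c+\rho u$ is a zero of $f^{(j)}\neq0$ with $x-z\prec\rho$, a contradiction.
\end{proof}

\noindent
Let $R$ be a $\k$-algebra, $\sigma\colon R\to\Omega$ a $\k$-algebra morphism, and $\cH$ a set of $\k$-algebra morphisms $R\to K$. We say that $\cH$ {\em approximates}\/ $\sigma$ if for each finite $S\subseteq R$ and all sufficiently good $\lambda$ there is a $\tau\in\cH$ with $\tau s\sim\lambda(\sigma s)$ for all $s\in S$. For $f\in R[T]$ we let $f^\sigma$, $f^\tau$ be obtained by applying $\sigma$, $\tau$ to the coefficients. The next proposition is the heart of the proof.

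\begin{prop}\label{prop:one}
Suppose $\cH$ approximates $\sigma$. Let $x\in\Omega$ and let $S\subseteq R[T]$ be finite. Then for all sufficiently good $\lambda$ there are $\tau\in\cH$ and $b\in K$ such that
\begin{equation}\label{eq:match}
f^\tau(b)\sim\lambda\big(f^\sigma(x)\big)
\end{equation}
for all $f\in S$.
\end{prop}
\begin{proof}
We use induction on the degree $d\in\{1,2,\dots,\infty\}$ of $x$ over the field $L:=\Frac(\sigma(R))$.

If $d=\infty$, put $g:=0$. Otherwise take $g\in R[T]$ of degree $d$ such that $g^\sigma$ is a non-zero multiple of the minimum polynomial of $x$ over $L$, and let $r$ be its leading coefficient. Each $f\in S$ then satisfies $r^Nf=qg+h$ for some $N$ and $q,h\in R[T]$ with $\deg h<d$. For sufficiently good $\lambda$, \eqref{eq:match} for $g$, $r$, $h$ implies \eqref{eq:match} for $f$. So in either case we may assume that all members of $S$ have degree $<d$ and that $g'\in S$, provided we establish \eqref{eq:match} for $g$ too, that is, $g^\tau(b)=0$.

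If $d=1$, then $r=g'\in S\subseteq R$. The hypothesis gives $\tau$; since $\tau r\neq0$, we can take for $b$ the zero of $g^\tau$.

Let $d>1$. Consider the finite set consisting of $0$ and of the zeros in $\Omega$ of the non-zero polynomials $f_i^\sigma$, where $f\in S$ and $i\geq0$. Its elements have degree $<d$ over $L$. Choose $c$ in this set with $\rho:=x-c$ minimal for $\preceq$. Then $\rho\neq0$, and by Lemma~\ref{lem:closest},
\begin{equation}\label{eq:nocancel}
f_i^\sigma(c)\rho^i\preceq f^\sigma(x)\qquad(f\in S,\ i\geq0).
\end{equation}
The inductive hypothesis applies to $c$. Thus for all sufficiently good $\lambda$ there are $\tau\in\cH$ and $b_0\in K$ with
\begin{equation}\label{eq:centre}
f_i^\tau(b_0)\sim\lambda\big(f_i^\sigma(c)\big)\qquad(f\in S\cup\{g\},\ i\geq0).
\end{equation}
For $u\sim1$ in $K$ put $b_u:=b_0+\lambda(\rho)u$. By \eqref{eq:nocancel}, \eqref{eq:centre}, and Lemma~\ref{lem:good}(2) we may assume that for all such $u$,
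\begin{equation}\label{eq:ball}
f^\tau(b_u)=\sum_i f_i^\tau(b_0)\lambda(\rho)^iu^i\ \sim\ \lambda\big(f^\sigma(x)\big)\qquad(f\in S).
\end{equation}
If $d=\infty$, we are done. Otherwise it remains to find $u\sim1$ with $g^\tau(b_u)=0$.

Put $e:=\rho\cdot(g')^\sigma(x)$, which is non-zero because $x$ is separable over $L$. Since $(g')_{i-1}=ig_i$, \eqref{eq:nocancel} for $f=g'$ gives $g_i^\sigma(c)\rho^i\preceq e$ for $i\geq1$. The same holds for $i=0$, as $\sum_i g_i^\sigma(c)\rho^i=g^\sigma(x)=0$. So $\big(e;g_0^\sigma(c),\dots,g_d^\sigma(c)\rho^d\big)$ is a cancellation, and we may assume that $\lambda$ preserves it. Then by \eqref{eq:centre} the polynomial
$$Q(T):=g^\tau\big(b_0+\lambda(\rho)T\big)/\lambda(e)$$
lies in $\cO_K[T]$, and $Q(1)\prec1$. Moreover $Q'(1)\sim1$, by \eqref{eq:ball} for $f=g'$. Hensel's Lemma gives a zero $u\sim1$ of $Q$, as required.
\end{proof}

\section{Specialization of Power Series}\label{sec:ps}

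\noindent
A {\em Weierstrass system}\/ over $\k$ is a family $W=(W_m)$ of rings $\k[X]\subseteq W_m\subseteq\k[[X]]$ which is stable under permutations of the variables and under Weierstrass Division, and satisfies $W_m\cap\k[[X_1,\dots,X_{m-1}]]=W_{m-1}$. Each $W_m$ is then a henselian noetherian local ring with maximal ideal $(X)=(X_1,\dots,X_m)W_m$, Weierstrass Preparation holds, and $W$ is closed under substitution of series without constant term \cite[Remarks~1.3]{DL}. Dividing $f(\dots,X_i+Y,\dots)-f(X)$ by $Y$ and setting $Y=0$ shows that $W_m$ is closed under partial derivatives.

An {\em infinitesimal $W$-structure}\/ on $K$, in the terminology of \cite{AS}, consists of $\k$-algebra morphisms $f\mapsto f(a)\colon W_m\to\cO_K$, for all $m$ and $a\in\fm_K^m$, which send $X_i$ to $a_i$ and are compatible with the inclusions $W_{m-1}\subseteq W_m$ and with permutations of the variables. These evaluation maps are local. They are also compatible with each $\k$-linear change of variables $\phi$. Indeed, by division, $f(Y)-f(\phi(X))$ lies in the ideal of $W_{2m}$ generated by the $Y_i-\phi_i(X)$, and we can evaluate at $(a,\phi(a))$.

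For Theorems~A--C only two examples matter: $W_m=\Q_p\{X\}$ with $K=\Frac(\Q_p\{t\})$, and $W_m=\Q_p[[X]]$ with $K=\Q_p(\!(t)\!)$. In both, $K$ carries the $t$-adic valuation and evaluation is composition of series.

{\it In the rest of this section $K$ has an infinitesimal $W$-structure, and $\sigma\colon W_m\to\cO_\Omega$ is a local $\k$-algebra morphism.}

\begin{prop}\label{prop:ps}
The set of maps $f\mapsto f(a)$, where $a\in\fm_K^m$, approximates $\sigma$.
\end{prop}
\begin{proof}
We use induction on $m$. The case $m=0$ holds because $\lambda$ is the identity on $\k$. Let $m\geq1$ and let $S\subseteq W_m\setminus\{0\}$ be finite. Since $\k$ is infinite, a linear change of variables makes all $f\in S$ regular in $X_m$; we compose $\sigma$ with the inverse change. By Weierstrass Preparation,
$$f=u_fw_f\qquad\text{with } u_f\in1+(X) \text{ and } w_f\in W_{m-1}[X_m].$$
Apply Proposition~\ref{prop:one} to the restriction of $\sigma$ to $W_{m-1}$, the element $x:=\sigma X_m$, and the polynomials $X_m$ and $w_f$ ($f\in S$). For all sufficiently good $\lambda$ we obtain $a'\in\fm_K^{m-1}$ and $b\in K$ with
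$$b\sim\lambda x,\qquad w_f(a',b)\sim\lambda(\sigma w_f)\quad(f\in S).$$
We have $x\prec1$ and $\sigma w_f\sim\sigma f$, because $\sigma$ is local. So by Lemma~\ref{lem:good}(1), for sufficiently good $\lambda$ the point $a:=(a',b)$ lies in $\fm_K^m$, and
\[f(a)\sim w_f(a)\sim\lambda(\sigma w_f)\sim\lambda(\sigma f)\qquad(f\in S).\qedhere\]
\end{proof}

\noindent
Together with Lemmas~\ref{lem:exist} and~\ref{lem:good}(1), this yields:

\begin{cor}\label{cor:spec}
For each finite $S\subseteq W_m$ there is an $a\in\fm_K^m$ such that for all $f,g\in S$,
$$\sigma f=0\ \Longleftrightarrow\ f(a)=0,\qquad\quad \sigma f\prec\sigma g\ \Longrightarrow\ f(a)\prec g(a).$$
\end{cor}

\section{The $p$-adic Nullstellensatz}\label{sec:padic}

\subsection{$p$-valuations}
A {\em $p$-valuation ring}\/ of a field $F$ of characteristic zero is a valuation ring $V$ of $F$ with $V/pV\cong\F_p$. If there is one, $F$ is {\em formally $p$-adic.}\/ For such $V$ and $y\in F$ we have $\wp(y)\in pV$ if $y\in V$, and $1/\wp(y)\in pV$ if not. In both cases $\gamma(y)$ is defined and lies in $V$. Hence $\Lambda_F$ is a well-defined subring of $V$. It is clear from the definition that $1+p\Lambda_F\subseteq\Lambda_F^\times$.

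\begin{lemma}\label{lem:prime}
Let $F$ be formally $p$-adic, let $B$ be a subring of $F$ containing $\Lambda_F$ and $\Q$, and let $\fq$ be a prime ideal of $B$. Then $E:=\Frac(B/\fq)$ is formally $p$-adic.
\end{lemma}
\begin{proof}
Let $\pi\colon B_\fq\to E$ be the residue morphism. Since $1+p\Lambda_F\subseteq\Lambda_F^\times$, $p$ is not a unit of $\pi(\Lambda_F)$. So some valuation ring $V\supseteq\pi(\Lambda_F)$ of $E$ has $p$ in its maximal ideal. Applying $\pi$ to the identity
$$\wp(y)=p\,\gamma(y)\big(\wp(y)^2-1\big)\qquad(y\in B_\fq)$$
shows that $z^p-z\in pV$ for all $z\in V$. Hence $V$ has residue field $\F_p$, and each $z$ in its maximal ideal satisfies $z=(z^p-z)/(z^{p-1}-1)\in pV$.
\end{proof}

\noindent
{\it From now on $W$ is a Weierstrass system over a formally $p$-adic field $\k$, and we put $A:=W_m$ and $F:=\Frac(A)$.}

\begin{lemma}\label{lem:place}
The field $F$ is formally $p$-adic. Every ring morphism $\tau$ from $A$ to a formally $p$-adic field $L$ extends to $\Lambda_FA$.
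\end{lemma}
\begin{proof}
The Taylor expansion $f\mapsto\sum_\alpha\tau(\partial^\alpha f)Y^\alpha/\alpha!$ is a ring morphism from $A$ to $L[[Y_1,\dots,Y_m]]$. It is injective, since each non-zero $f$ has a derivative which is a unit of $A$. So it embeds $F$ into $L(\!(Y_1)\!)\cdots(\!(Y_m)\!)$. Setting $Y_m,\dots,Y_1$ equal to $0$, in this order, gives an $L$-valued place of $F$ extending $\tau$. The preimage of a $p$-valuation ring of $L$ under this place is a $p$-valuation ring of $F$, and so contains $\Lambda_F$. Thus the place is finite on $\Lambda_FA$. For the first claim take $L=\k$ and $\tau f=f(0)$.
\end{proof}

\begin{lemma}\label{lem:coarsen}
Let $\sigma\colon A\to E$ be a ring morphism to a field with a $p$-valuation ring $V$, and identify $\k$ with $\sigma(\k)$. Then $\sigma$ is a local morphism into the valuation ring $\cO:=\bigcup_{c\in\k}cV$ of $E$, and $\cO/\fm$ is formally $p$-adic. If $\k=\Q_p$, then $V=\Z_p+\fm$ and $\cO/\fm=\Q_p$.
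\end{lemma}
\begin{proof}
The maximal ideal of $\cO$ is $\fm=\bigcap_{c\in\k^\times}cV\subseteq pV$, so $V/\fm$ is a $p$-valuation ring of $\cO/\fm$. Let $v$ be the valuation of $V$. If $y\in E\setminus V$, then $1+py^2$ has value $v(p)+2v(y)$, which is not divisible by $2$ because $v(p)$ is the least positive value. Thus
\begin{equation}\label{eq:square}
1+py^2\text{ is a square in }E\quad\Longrightarrow\quad y\in V.
\end{equation}
For $h\in(X)$ and $c\in\k$, the series $1+p(ch)^2$ is a square in the henselian ring $A$, so $c\,\sigma h\in V$. Hence $\sigma h\in\fm$, which proves the first claim.

Let $\k=\Q_p$. Then \eqref{eq:square} applies to all $y\in p\Z_p$, so $\Z_p=\Z+p\Z_p\subseteq V$ and $\fm=\bigcap_n p^nV$. As $V/pV\cong\F_p$, for each $y\in V$ there are $c_i\in\{0,\dots,p-1\}$ with $y-\sum_{i<n}c_ip^i\in p^nV$ for all $n$. Then $y$ is congruent to $\sum_ic_ip^i\in\Z_p$ modulo $\fm$. So $V=\Z_p+\fm$ and $\cO=\Q_p+\fm$.
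\end{proof}

\subsection{The general theorem}
The field $\k$ is {\em weakly $p$-euclidean}\/ if for each $n$ the set of elements of $\k$ which are $n$th powers in a $p$-adically closed extension of $\k$ does not depend on that extension. Examples are $\Q_p$ and $\Q$.

\begin{theorem}\label{thm:NSS}
Suppose $\k$ is weakly $p$-euclidean. Let $K$ be a non-trivially valued henselian field with an infinitesimal $W$-structure and $p$-adically closed residue field. Let $I$ be an ideal of $A$, and $Z\subseteq\fm_K^m$ its zero set. Then
$$\big\{f\in A: f(a)=0\text{ for all }a\in Z\big\}\ =\ \sqrt{I\,\Lambda_FA}\,\cap A.$$
\end{theorem}
\begin{proof}
Put $B:=\Lambda_FA$. The field $K$ is formally $p$-adic, since its residue field is. So by Lemma~\ref{lem:place}, evaluation at any $a\in Z$ extends to a ring morphism $B\to K$. This morphism kills $\sqrt{IB}$, which gives the inclusion $\supseteq$.

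Now let $f\in A\setminus\sqrt{IB}$. Take a prime ideal $\fq\supseteq IB$ of $B$ with $f\notin\fq$, and let $\sigma\colon A\to E:=\Frac(B/\fq)$ be the natural map. By Lemma~\ref{lem:prime}, $E$ has a $p$-valuation ring. Let $\cO$ be as in Lemma~\ref{lem:coarsen}, and let $\Omega$ be the henselization of $(E,\cO)$. Then $\sigma\colon A\to\cO_\Omega$ is local.

If $\k=\Q_p$, then $\res\Omega=\k$, so (R) holds. For other $\k$ we check (R) as follows. The formally $p$-adic field $\res\Omega$ has a $p$-adically closed extension $L$. By Macintyre's theorem \cite{Macintyre}, \cite[Theorem~5.6]{PR}, two $p$-adically closed extensions of $\k$ in which, for each $n$, the same elements of $\k$ are $n$th powers satisfy the same sentences with parameters in $\k$. Hence every finite system of polynomial equations over $\k$ which is solvable in $L$ is solvable in $\res K$. By Hensel's Lemma, a maximal subfield of $\cO_K$ containing $\k$ maps isomorphically onto $\res K$. This gives (R).

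Corollary~\ref{cor:spec}, applied to $f$ and finitely many generators of $I$, now yields an $a\in Z$ with $f(a)\neq0$.
\end{proof}

\begin{remark}
In \cite[Theorem~6.24]{AS}, the field $K$ is $p$-adically closed and its valuation is a proper non-trivial coarsening of the $p$-valuation. Such a coarsening is henselian with $p$-adically closed residue field, so that theorem is contained in Theorem~\ref{thm:NSS}. We need no assumption on the value group, and can therefore use Laurent series directly.
\end{remark}

\subsection{Proofs of Theorems A, B, and C}
Theorem~C is the case $A=\Q_p[[X]]$, $K=\Q_p(\!(t)\!)$ of Theorem~\ref{thm:NSS}. {\it For the other two, let $A=\Q_p\{X\}$ and $K=\Frac(\Q_p\{t\})$.}\/ Each $a\in\fm_K^m$ is then a convergent arc, with $a(s)\to0$ as $s\to0$ in $\Q_p$.

\begin{proof}[Proof of Theorem~A]
Let $a\in\fm_K^m$ be a common zero of $g_1,\dots,g_n$. For all small $s\in\Q_p$ we have $g_1(a(s))=\dots=g_n(a(s))=0$, hence $f(a(s))=0$. So $f(a)=0$ in $\Q_p\{t\}$, and Theorem~\ref{thm:NSS} applies.
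\end{proof}

\noindent
For Theorem~B we use the theorem of Kochen and Roquette that the Kochen ring of a formally $p$-adic field is the intersection of its $p$-valuation rings \cite[Theorem~6.14]{PR}.

\begin{proof}[Proof of Theorem~B]
The case $g=0$ is clear, so let $g\neq0$. Suppose $f/g\notin\Lambda_F$, and take a $p$-valuation ring $V$ of $F$ with $f/g\notin V$. Then $g/f\in pV$. Apply Lemma~\ref{lem:coarsen} to the inclusion $A\subseteq F$, and let $\Omega$ be the henselization of $(F,\cO)$. We have $\res\Omega=\Q_p$, and $g-cf\prec f$ in $\Omega$ for some $c\in p\Z_p$. Corollary~\ref{cor:spec} gives an arc $a$ with $g(a)-cf(a)\prec f(a)$. Thus $g(a)/f(a)$ lies in $\Q_p\{t\}$ and has constant term $c$. Hence $\abs{g(a(s))}_p<\abs{f(a(s))}_p$ for all small $s\neq0$, and the inequality of the theorem fails in every neighborhood of $0$.

Conversely, suppose $(1-pQ)f=Pg$, where $P$, $Q$ are polynomials over $\Z$ in finitely many elements $\gamma(r_i/s_i)$ with $r_i,s_i\in A$ and $s_i\neq0$. Let $U$ be a ball around $0$ on which $f$, $g$, and all $r_i$, $s_i$ converge. The identity can be evaluated at each $a\in U$ where no $s_i$ vanishes. Since $\gamma(\Q_p)\subseteq\Z_p$, this gives $\abs{f(a)}_p\leq\abs{g(a)}_p$. Such points are dense in $U$ by the identity theorem, so by continuity the inequality holds on all of $U$.
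\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Aschenbrenner and A. Srhir, \emph{Analytic Nullstellens\"atze and the model theory of valued fields}, arXiv:2207.03979, version of March 2024.

\bibitem{Cohen} P. J. Cohen, \emph{Decision procedures for real and $p$-adic fields}, Comm. Pure Appl. Math. \textbf{22} (1969), 131--151.

\bibitem{CU} P. Cubides Kovacsics and S. Uribe Rinc\'on, \emph{Holomorphy rings and the Nullstellensatz over large fields}, arXiv:2610.21039 (2026).

\bibitem{DL} J. Denef and L. Lipshitz, \emph{Ultraproducts and approximation in local rings, II}, Math. Ann. \textbf{253} (1980), 1--28.

\bibitem{EP} A. J. Engler and A. Prestel, \emph{Valued Fields}, Springer, Berlin, 2005.

\bibitem{Flenner} J. Flenner, \emph{Relative decidability and definability in henselian valued fields}, J. Symbolic Logic \textbf{76} (2011), 1240--1260.

\bibitem{JR} M. Jarden and P. Roquette, \emph{The Nullstellensatz over $p$-adically closed fields}, J. Math. Soc. Japan \textbf{32} (1980), 425--460.

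\bibitem{Kochen} S. Kochen, \emph{Integer valued rational functions over the $p$-adic numbers: a $p$-adic analogue of the theory of real fields}, Proc. Sympos. Pure Math., vol.~12, Amer. Math. Soc., 1969, 57--73.

\bibitem{KP} F.-V. Kuhlmann and A. Prestel, \emph{On places of algebraic function fields}, J. Reine Angew. Math. \textbf{353} (1984), 181--195.

\bibitem{Macintyre} A. Macintyre, \emph{On definable subsets of $p$-adic fields}, J. Symbolic Logic \textbf{41} (1976), 605--610.

\bibitem{PR} A. Prestel and P. Roquette, \emph{Formally $p$-adic Fields}, Lecture Notes in Math., vol.~1050, Springer, Berlin, 1984.

\bibitem{Risler} J.-J. Risler, \emph{Le th\'eor\`eme des z\'eros en g\'eom\'etries alg\'ebrique et analytique r\'eelles}, Bull. Soc. Math. France \textbf{104} (1976), 113--127.

\bibitem{Rueckert} W. R\"uckert, \emph{Zum Eliminationsproblem der Potenzreihenideale}, Math. Ann. \textbf{107} (1933), 259--281.

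\bibitem{Weispfenning} V. Weispfenning, \emph{Two model theoretic proofs of R\"uckert's Nullstellensatz}, Trans. Amer. Math. Soc. \textbf{203} (1975), 331--342.

\end{thebibliography}

\end{document}
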